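# A short proof of Dyachenko's criterion for doubly infinite Hurwitz-type matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dyachenko proved that two doubly infinite series generate a nondegenerate totally nonnegative Hurwitz-type matrix exactly when they have Edrei's product form and their ratio $F$ is an $\mathcal S$-function. We give a short proof. Instead of analysing the zeros, poles and growth of $F$, we apply Poisson's formula to $\operatorname{Arg}F$. The resulting formula serves for both implications.

## 1. The theorem

A *series* is a formal sum $f=\sum_{k\in\mathbb Z}f_kz^k$ with real coefficients. The Toeplitz matrix $T(f)$ and the Hurwitz-type matrix $H(p,q)$ have as their rows the coefficient sequences of

$$\dots,\ f,\ zf,\ z^2f,\ \dots\qquad\text{and}\qquad\dots,\ p,\ q,\ zp,\ zq,\ z^2p,\ \dots$$

respectively. A matrix is *totally nonnegative* (TN) if all its minors are nonnegative. A series is *geometric* if $f_k=f_0x^k$ for some $x\ne0$ and all $k$. A nonzero geometric series converges nowhere.

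Put $\mathbb C^*=\mathbb C\setminus\{0\}$, $\mathbb C_+=\{\operatorname{Im}z>0\}$ and $\Omega=\mathbb C\setminus(-\infty,0]$. An *$\mathcal S$-function* is a function $F$ holomorphic in $\Omega$ such that $\operatorname{Im}z\cdot\operatorname{Im}F(z)\ge0$ in $\Omega$ and $F\ge0$ on $(0,\infty)$.

Let $\mathcal E$ be the set of Laurent expansions of the functions

$$Cz^je^{Az+A'/z}\prod_{i\ge1}\frac{(1+\gamma_iz)(1+\gamma_i'/z)}{(1-\delta_iz)(1-\delta_i'/z)}\tag{1}$$

in the annulus $\max\delta_i'<|z|<1/\max\delta_i$, which is assumed nonempty. Here $C>0$, $j\in\mathbb Z$, and the other parameters are nonnegative with finite sum. We identify a series in $\mathcal E$ with the function (1). This function is meromorphic in $\mathbb C^*$, where **its zeros are negative and its poles are positive**.

**Edrei's theorem** ([E]; see also [Ka, Chapter 8]). *For a non-geometric series $f$, the matrix $T(f)$ is TN if and only if $f\in\mathcal E$.*

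We prove the following result.

**Theorem** (Dyachenko). *Let $p=\sum a_kz^k$ and $q=\sum b_kz^k$, with $a_0\ne0$. The following are equivalent.*

* **(a)** *The series $p$ and $q$ converge in a common annulus, $p\in\mathcal E$, $q\in\mathcal E\cup\{0\}$, and $F=q/p$ is an $\mathcal S$-function.*
* **(b)** *$H(p,q)$ is TN, and $a_k^2\ne a_{k-1}a_{k+1}$ for some $k$.*
* **(c)** *$T(q+tp)$ and $T(zp+tq)$ are TN for all $t\ge0$, and $a_k^2\ne a_{k-1}a_{k+1}$ for some $k$.*

The condition on the $a_k$ says exactly that $p$ is not geometric. Indeed, if $a_k^2=a_{k-1}a_{k+1}$ for all $k$, then nonvanishing spreads from $a_0$ to every $a_k$, and consecutive ratios are equal.

### Previous proofs

The equivalence (a)⇔(b) is the main theorem of [D1]. It extends results of Asner [A], Kemperman [Ke] and Holtz–Tyaglov [HT] for polynomials, and of Dyachenko [D0] for one-sided series.

The proof in [D1] removes the poles of $p$ and $q$ by Whitney's reduction and matches their exponential factors by growth estimates. It then shows that the zeros and poles of $F$ are simple and interlace, and determines their order and the power of $z$ by a case analysis. For the converse, it factors $p$ and $q$ simultaneously and quotes [HT].

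The simplest previous proof I know is Dyachenko's shorter one [D2], which adds condition (c). It still passes through the description of $F$ as a product with interlacing zeros and poles. It also has separate lemmas to exclude exponential factors, to exclude powers of $z$, and to find a common annulus.

### What is new

The theorem is not new. The proof simplifies the earlier ones in three places.

1. **Necessity.** Condition (c) makes both $F$ and $z/F$ map $\Omega$ into itself. This gives $\operatorname{Arg}F>\operatorname{Arg}z-\pi$, and Poisson's formula finishes the argument. Nothing has to be proved about multiplicities, interlacing, exponential factors or powers of $z$.
2. **Sufficiency.** We keep $p$ fixed and truncate the same Poisson integral. No simultaneous factorization of $p$ and $q$ is needed.
3. **Convergence.** A common annulus comes from comparing $p+q$ with $2p+q$.

Several ideas are borrowed. The passage from (b) to (c) and the use of rational approximation are Dyachenko's. The exponential representation in Lemma 1 and the symmetry $F\mapsto z/F$ are classical [AD], [SSV, Chapters 6–7]. Lemma 2 is Routh's algorithm, used as in Holtz [H]. All of these steps are proved below.

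The only result on total positivity that we quote is Edrei's theorem. It concerns a single series, it is the case $q=0$ of the Theorem, and both earlier proofs quote it too. Otherwise we use basic complex analysis, including **Poisson's formula**: if $u$ is bounded and harmonic in $\mathbb C_+$, and $u(x+iy)\to u^*(x)$ as $y\downarrow0$ for almost every real $x$, then

$$u(z)=\frac1\pi\int_{\mathbb R}\frac{\operatorname{Im}z}{|x-z|^2}\,u^*(x)\,dx.$$

## 2. Two lemmas

Throughout, $\operatorname{Log}$ and $\operatorname{Arg}\in(-\pi,\pi)$ denote the principal branches on $\Omega$. For a measurable set $E\subset(0,\infty)$, with complement $E^c$ in $(0,\infty)$, put

$$L_E(z)=\int_E\Big(\frac1{t+1}-\frac1{t+z}\Big)\,dt,\qquad z\in\Omega.$$

This function is holomorphic, satisfies $L_E(\bar z)=\overline{L_E(z)}$, and obeys

$$L_E(z)+L_{E^c}(z)=\operatorname{Log}z,\qquad \operatorname{Im}L_E(z)=\int_E\frac{\operatorname{Im}z}{|t+z|^2}\,dt.\tag{2}$$

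Hence $0\le\operatorname{Im}L_E(z)\le\operatorname{Arg}z<\pi$ in $\mathbb C_+$. Consequently

$$e^{L_E}\ \text{ is an }\mathcal S\text{-function and maps }\Omega\text{ into }\Omega.\tag{3}$$

**Lemma 1.** *Let $F\not\equiv0$ be meromorphic in $\mathbb C^*$ and real on the real axis. Let $E=\{t>0:-\infty<F(-t)<0\}$. The following are equivalent.*

* *(i) $F$ is an $\mathcal S$-function.*
* *(ii) Both $F$ and $z/F$ map $\Omega$ into $\Omega$.*
* *(iii) $F=Ce^{L_E}$ in $\Omega$, for some $C>0$.*

*In particular, by the symmetry of (ii), if $F$ is an $\mathcal S$-function then so is $z/F$.*

*Proof.* If (iii) holds, then $z/F=C^{-1}e^{L_{E^c}}$ by (2). So (3) gives both (i) and (ii).

Next we show that each of (i) and (ii) implies

$$F(\Omega)\subset\Omega\qquad\text{and}\qquad\operatorname{Arg}z-\pi<\operatorname{Arg}F(z)<\pi\quad(z\in\mathbb C_+).\tag{4}$$

Assume (i). If $F$ is constant, (4) is clear. Otherwise $F$ is an open map, so $\operatorname{Im}F\ne0$ off the real axis. Thus $F$ takes no negative value in $\Omega$ and, being open, it omits $0$ as well. Since $\operatorname{Arg}F>0$ in $\mathbb C_+$, (4) follows.

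Assume (ii). Then

$$\operatorname{Arg}F+\operatorname{Arg}(z/F)=\operatorname{Arg}z\quad\text{in }\Omega,$$

because the two sides are continuous, agree modulo $2\pi$, and vanish at $z=1$. Since $\operatorname{Arg}(z/F)<\pi$, (4) follows again.

It remains to deduce (iii) from (4). The function $u=\operatorname{Arg}F$ is bounded and harmonic in $\mathbb C_+$, with boundary value $0$ on the positive axis. Let $z\in\mathbb C_+$ tend to a point $x<0$ that is not one of the countably many zeros and poles of $F$. Then $\operatorname{Arg}z\to\pi$. So, by (4), every limit value of $u(z)$ is an argument of the real number $F(x)$ lying in $[0,\pi]$. Thus $u(z)\to\pi$ if $F(x)<0$, and $u(z)\to0$ if $F(x)>0$.

Poisson's formula and (2) now give $u=\operatorname{Im}L_E$. Hence $\operatorname{Log}F-L_E$ is holomorphic in $\Omega$ and real in $\mathbb C_+$, so it is a real constant. ∎

We shall also use three elementary facts.

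* **(M)** An $\mathcal S$-function meromorphic in $\mathbb C^*$ is nondecreasing on every real interval where it is holomorphic. Indeed, there $F'(x)=\lim_{y\downarrow0}\operatorname{Im}F(x+iy)/y\ge0$.
* **(R1)** $H(p,q)$ and $H(q,zp)$ have the same rows in the same order.
* **(R2)** If $H(p,q)$ is TN and $t\ge0$, then $H(p,q+tp)$ is TN. Indeed, adding $t$ times a row to the next row either leaves a given minor unchanged or adds to it $t$ times another minor. Each minor is affected by only finitely many of these operations.

**Lemma 2.** *Let $T(g)$ be TN. Let $P,Q$ be coprime real polynomials such that $P(0)>0$ and $F=Q/P$ is an $\mathcal S$-function. Then $H(gP,gQ)$ is TN.*

*Proof.* We use induction on $\deg P+\deg Q$. Put $c=F(0)\ge0$ and write $Q=cP+zR$, where $R$ is a polynomial. By (R2), it suffices to show that $H(gP,zgR)$ is TN.

If $R=0$, then $P$ is a positive constant by coprimality. The matrix is then a positive multiple of $T(g)$ with zero rows inserted, so it is TN.

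Let $R\ne0$. By (R1), the matrix is $H(gR,gP)$. We check that the induction hypothesis applies to the coprime pair $(R,P)$.

* By (M), $F-c=zR/P$ is an $\mathcal S$-function. By Lemma 1, so is $z/(F-c)=P/R$.
* By (M), $P/R$ has a finite nonnegative limit as $z\downarrow0$. Since $P(0)>0$, this forces $R(0)>0$.
* By (M), $F$ does not tend to $0$ at $+\infty$. So $\deg P\le\deg Q$, and therefore $\deg R<\deg Q$. ∎

## 3. Proof of the Theorem

### (b) ⇒ (c)

By (R1) and (R2), the matrices $H(p,q+tp)$ and $H(q,zp+tq)$ are TN. They contain $T(q+tp)$ and $T(zp+tq)$ as submatrices.

### (c) ⇒ (a)

Taking $t=0$ shows that $T(p)$ and $T(q)$ are TN. In particular, all coefficients are nonnegative.

Suppose that $p+q$ converges in no annulus. Then neither does $2p+q$, so both series are geometric by Edrei's theorem. The coefficientwise inequalities

$$p+q\le2p+q\le2(p+q)$$

force them to have the same ratio. Their difference $p$ is then geometric, a contradiction. So $p+q$ converges in some annulus, and by comparison so do $p$ and $q$.

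Edrei's theorem gives $p\in\mathcal E$, which settles the case $q=0$. Let $q\ne0$. For $t\ge0$, the series $q+tp$ and $zp+tq$ are nonzero and convergent, hence not geometric. So they too lie in $\mathcal E$. In particular, $F=q/p$ is meromorphic in $\mathbb C^*$ and real on the real axis.

We claim that $F(\Omega)\subset\Omega$. If $F$ is constant, it is positive and the claim is clear. Otherwise $F(\Omega)$ is open in the Riemann sphere. Since $q+tp$ has no zeros in $\Omega$, the function

$$F+t=\frac{q+tp}{p}\qquad(t>0)$$

can vanish in $\Omega$ only at a pole of $p$. There are only countably many such poles, so $F(\Omega)$ contains only countably many negative numbers. But an open set meeting $(-\infty,0]\cup\{\infty\}$ contains an interval of negative numbers. This proves the claim.

The same argument for the pair $(q,zp)$ shows that $z/F$ maps $\Omega$ into $\Omega$. By Lemma 1, $F$ is an $\mathcal S$-function.

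### (a) ⇒ (b)

The series $p$ is nonzero and convergent, so it is not geometric. If $q=0$, then $H(p,q)$ is TN by Edrei's theorem. Otherwise Lemma 1 gives $F=Ce^{L_E}$, where $E=\{t>0:-\infty<F(-t)<0\}$.

Let $I=(\beta,\alpha)$ be a component of the open set $E$, with $0\le\beta<\alpha\le\infty$. Integration gives

$$e^{L_I(z)}=\frac{z+\beta}{1+\beta}\cdot\frac{1+\alpha}{z+\alpha},\tag{5}$$

where the second factor is omitted if $\alpha=\infty$. If $t\in(0,\infty)$ is an endpoint of $I$, then $-t$ is a zero or a pole of $F$. By (M), $F$ is negative and nondecreasing on $(-\alpha,-\beta)$. So if $\alpha$ is finite, $-\alpha$ must be a pole of $F$. As $q$ has no negative poles, it follows that $p(-\alpha)=0$.

Let $E_n$ be the union of the components of $E$ that meet $[1/n,n]$. There are finitely many of them, because the zeros and poles of $F$ do not accumulate in $\mathbb C^*$. By (3) and (5), $Ce^{L_{E_n}}$ is a rational $\mathcal S$-function. Write it in lowest terms as $Q_n/P_n$, with $P_n$ monic. Then $P_n$ is a product of distinct factors $z+\alpha$ with $\alpha>0$ and $p(-\alpha)=0$.

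Dividing $p$ by such a factor just deletes one numerator factor in (1) and changes $C$ or $j$ there. Hence $g_n=p/P_n$ lies in $\mathcal E$, with the same annulus as $p$. Put $q_n=g_nQ_n$. By Edrei's theorem and Lemma 2,

$$H(p,q_n)=H(g_nP_n,\,g_nQ_n)\quad\text{is TN.}$$

Finally, fix a circle $|z|=\rho$ in the common annulus. At its points $z\ne-\rho$ we have $q_n=q\,e^{-L_{E\setminus E_n}}$. For $n>\max(\rho,1/\rho)$, we also have

$$|L_{E\setminus E_n}(z)|\le\int_{(0,1/n)\cup(n,\infty)}\frac{(\rho+1)\,dt}{(t+1)\,|t-\rho|},$$

and the right side tends to $0$ as $n\to\infty$. Thus $q_n\to q$ uniformly on the circle, and the Laurent coefficients converge by Cauchy's formula. Every minor of $H(p,q)$ is therefore a limit of nonnegative minors of the matrices $H(p,q_n)$. ∎

## 4. Remarks on the formulation

**Conventions in (a).** We have made explicit two conventions that are implicit in [D1]. First, $q=0$ must be allowed, since $p=1$, $q=0$ satisfies (b).

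Second, (1) is expanded in the annulus specified there. Its expansion in any other annulus lies in $\mathcal E$ or $-\mathcal E$, as one sees by applying $1-w=-w(1-1/w)$ to finitely many denominator factors. The signs for $p$ and $q$ agree when $q/p\ge0$ on the positive axis. So if $a_0>0$, allowing arbitrary annuli does not change (a). If $a_0<0$, allowing them would make the statement false, as $p=q=-\sum_{k\le0}z^k=z/(1-z)$ shows.

**The version in [D2].** There the nondegeneracy condition in (b) is that $H(p,q)$ has a nonzero minor of order two. For a TN matrix $H(p,q)$ with $a_0\ne0$, this is equivalent to ours. One direction is clear. For the other, if $p$ is geometric, then $p+q$ converges in no annulus. As in Section 3, $p+q$ and $2p+q$ are then geometric with the same ratio. Hence so are $p$ and $q$, and $H(p,q)$ has rank one.

## References

[A] B. A. Asner, Jr., On the total nonnegativity of the Hurwitz matrix, *SIAM J. Appl. Math.* 18 (1970), 407–414.

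[AD] N. Aronszajn and W. F. Donoghue, On exponential representations of analytic functions in the upper half-plane with positive imaginary part, *J. Analyse Math.* 5 (1956/57), 321–388.

[D0] A. Dyachenko, Total nonnegativity of infinite Hurwitz matrices of entire and meromorphic functions, *Complex Anal. Oper. Theory* 8 (2014), 1097–1127.

[D1] A. Dyachenko, Hurwitz-type matrices of doubly infinite series, arXiv:1609.08914 (2016).

[D2] A. Dyachenko, Hurwitz matrices of doubly infinite series, *Linear Algebra Appl.* 530 (2017); arXiv:1608.04440.

[E] A. Edrei, On the generating function of a doubly infinite, totally positive sequence, *Trans. Amer. Math. Soc.* 74 (1953), 367–383.

[H] O. Holtz, Hermite–Biehler, Routh–Hurwitz, and total positivity, *Linear Algebra Appl.* 372 (2003), 105–110; arXiv:math/0512591.

[HT] O. Holtz and M. Tyaglov, Structured matrices, continued fractions, and root localization of polynomials, *SIAM Rev.* 54 (2012), 421–509.

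[Ka] S. Karlin, *Total Positivity*, Vol. I, Stanford University Press, 1968.

[Ke] J. H. B. Kemperman, A Hurwitz matrix is totally positive, *SIAM J. Math. Anal.* 13 (1982), 331–341.

[SSV] R. L. Schilling, R. Song and Z. Vondraček, *Bernstein Functions: Theory and Applications*, de Gruyter, 2010.
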